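\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZQ}{\mathbb{Q}}
\newcommand{\ZC}{\mathbb{C}}
\newcommand{\cp}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sheared Gauss sums and Carleson's problem]{Sheared Gauss sums with applications to Carleson's problem in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to the endpoint, the regularity needed for almost everywhere convergence of the Schr\"odinger evolution on the circle with an irrational drift. It is $1/3$, and not the Euclidean exponent $1/4$. We also find the largest possible dimension of the divergence sets. Applications include Carleson's problem for magnetic Schr\"odinger operators on the circle, for the Laplacian on metric graphs, and for the periodic Benjamin--Ono equation.
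\end{abstract}

\maketitle

\section{Introduction}

We show that the Gauss sum example of weighted restriction theory can be sheared onto the graph of a function without losing periodicity. We use this to solve Carleson's pointwise convergence problem, up to the endpoint, for several one-dimensional equations on compact domains.

\medskip

\subsection{Overview}
Let $\ZT=\ZR/\ZZ$ and $e(x)=e^{2\pi ix}$. For $\be\in\ZR$, consider the periodic extension operator
\begin{equation}
\label{extension}
    E_\be f(x,t)=\sum_{n\in\ZZ}\wh f(n)\,e\big(nx+(n^2+\be n)t\big)=E_0f(x+\be t,t),
\end{equation}
where the series is the limit of its symmetric partial sums. This is the Schr\"odinger evolution on the circle with drift $\be$. Carleson's problem asks how regular $f$ must be in order that $E_\be f(x,t)\to f(x)$ almost everywhere as $t\to0$. On the real line with no drift, the condition $f\in H^{1/4}$ is sufficient and sharp \cite{Carleson,DK}, and for $1/4\leq s\leq1/2$ the largest dimension of a divergence set of an $H^s$ function is $1-2s$ \cite{BBCR}.

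The problem can be phrased as a weighted $L^2$ estimate. Call a finite set $X\subset\ZT\times[0,1]$ an \emph{$N$-graph} if the first coordinates of its points are $N^{-1}$-separated. We ask for the smallest $\gamma$ such that
\begin{equation}
\label{weighted}
    \|E_\be f\|_{\ell^2(X)}\leq C_\e N^{1/2+\e}(\#X)^\gamma\|f\|_2
\end{equation}
for all $N$-graphs $X$ and all trigonometric polynomials $f$ of degree at most $N$. Bourgain's $L^6$ Strichartz estimate \cite{Bourgain93} gives $\gamma=1/3$. This is how Moyua and Vega \cite{MV} proved convergence for $s>1/3$, and their argument does not depend on $\be$.

For $\be=0$ it is conjectured that \eqref{weighted} holds with $\gamma=1/4$; see Demeter \cite{Demeter}, and \cite{exceptional} for recent work. The counterexamples of Compaan, Luc\`a and Staffilani \cite{CLS} and of Eceizabarrena and Luc\`a \cite{EL} show that $s\geq1/4$ is necessary, and \cite{EL} places the dimension of the divergence sets between $2-4s$ and $3-6s$. Fu, Ren and Wang \cite{FRW}, and Gottlieb Fenves and Tan \cite{FT1}, showed that the conjectured maximal estimate fails for suitably constructed convex perturbations of the parabola. On standard tori of dimension at least two, the bound from the Strichartz estimate is now known to be sharp \cite{CGZ,FT2}.

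\smallskip

Our starting point is the example that Wu \cite{Wu} used to limit his weighted $L^2$ estimate for one-dimensional sets in the plane (a matching broad $L^3$ estimate has since been obtained in \cite[Proposition 2.2]{CFJLZ}). A Gauss sum of length $N$ has size about $N^{5/6}$ at the points
\begin{equation}
\label{gauss-set}
    \big\{(a/q,b/q):\ a,b,q\sim N^{1/3}\big\}.
\end{equation}
There are about $N$ such points, so the numerology is that of $\gamma=1/3$. However, \eqref{gauss-set} is far from being an $N$-graph, since it has only about $N^{2/3}$ different first coordinates. The drift replaces $a/q$ by $(a-\be b)/q$. When $\be$ is rational, this increases the count by at most a constant factor. We show that for \emph{every} irrational $\be$ there is a sequence of scales at which these numbers are equidistributed essentially down to the scale $N^{-1}$. No Diophantine condition is needed.

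This leads to our main theorem.

\begin{theorem}
\label{main-thm}
Let $\be$ be irrational.
\begin{enumerate}
    \item Let $1/3\leq s\leq 1/2$ and $f\in H^s(\ZT)$. For all $x$ outside a set of Hausdorff dimension at most $3-6s$, the series \eqref{extension} converges uniformly in $t\in[-1,1]$. In particular, $E_\be f(x,t)\to f(x)$ almost everywhere when $s>1/3$.
    \item Let $0<s<1/2$. There is an $f\in C^s(\ZT)\cap H^s(\ZT)$ for which the set
    \begin{equation}
    \label{div-set}
        \Big\{x\in\ZT:\ \limsup_{t\to0^+,\ t\in\ZQ}|E_\be f(x,t)|=\infty\Big\}
    \end{equation}
    has full measure if $s<1/3$, and has Hausdorff dimension $3-6s$ if $s\geq1/3$.
\end{enumerate}
\end{theorem}

For H\"older continuous $f$ and rational $t$, the series \eqref{extension} converges at every $x$, so \eqref{div-set} is unambiguous. It follows from the theorem that $\gamma=1/3$ is the best exponent in \eqref{weighted} when $\be$ is irrational.

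Part (1) is the argument of \cite{MV,EL}, which we include for completeness. The new statement is part (2). The idea of moving a Talbot pattern in a generic direction to make it sweep out a large set comes from the Euclidean counterexamples in dimensions two and higher, in particular that of Luc\`a and Rogers \cite{LR}; see also Bourgain \cite{Bourgain16}. We do not decide the conjecture for $\be=0$, or almost everywhere convergence at the endpoint $s=1/3$, and we do not improve the Euclidean estimates of \cite{Wu}.

\medskip

\subsection{Applications}

An irrational drift is hidden in several standard equations. We discuss three of them, using the following terminology.

\begin{definition}
Let $t\mapsto u(t)$ be continuous with values in $L^2$. We say that $u$ {\bf converges a.e.} if it has a representative such that, for almost every $x$, the function $t\mapsto u(x,t)$ is continuous near $t=0$. We say that $u$ {\bf diverges a.e.} if there is a countable set of times along which $\limsup_{t\to0^+}|u(x,t)|=\infty$ for almost every $x$.

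An evolution equation has {\bf Carleson exponent} $s_0$ if all solutions with data in $H^s$ converge a.e. when $s>s_0$, while for each $s<s_0$ some solution with data in $H^s$ diverges a.e.
\end{definition}

\subsubsection{Magnetic Schr\"odinger operators}

Let $A,V$ be smooth real functions on $\ZT$, and let
\begin{equation}
    H=(-i\partial_x+A)^2+V,\qquad\theta=\frac1{2\pi}\int_\ZT A.
\end{equation}
On the line, $A$ can be removed by a change of gauge. On the circle, the flux $\theta$ remains as an invariant modulo $1$.

\begin{theorem}
\label{magnetic-thm}
If $\theta$ is irrational, then $e^{itH}$ has Carleson exponent $1/3$.
\end{theorem}

\smallskip

\subsubsection{The Laplacian on metric graphs}

Let $\Gamma$ be a finite connected simple graph whose edges are intervals of length one. Let $H_\Gamma=-d^2/dx^2$ with the standard vertex conditions: at each vertex, functions are continuous and their outgoing derivatives sum to zero. Let $H^s(\Gamma)$ be the domain of $(1+H_\Gamma)^{s/2}$. The simple random walk on the vertices has transition operator
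\begin{equation}
    P\psi(v)=\frac1{\deg v}\sum_{w\sim v}\psi(w).
\end{equation}

\begin{theorem}
\label{graph-thm}
Suppose that $P$ has an eigenvalue $\cos2\pi\theta$ with $\theta$ irrational. Then $e^{itH_\Gamma}$ has Carleson exponent $1/3$.
\end{theorem}

If $\theta$ is rational, then $2\cos2\pi\theta$ is an algebraic integer. So the theorem applies whenever $2P$ has an eigenvalue that is not an algebraic integer. An example is the complete graph on $k\geq4$ vertices, where $-2/(k-1)$ is such an eigenvalue. Thus Carleson's $H^{1/4}$ theorem fails for the free Schr\"odinger equation on the edges of a regular tetrahedron.

\smallskip

\subsubsection{The periodic Benjamin--Ono equation}

Consider real solutions of
\begin{equation}
\label{BO}
    \partial_tu=\mathcal H\partial_x^2u-\partial_x(u^2),\qquad x\in\ZR/2\pi\ZZ,
\end{equation}
where $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}(n)$. By the work of Molinet \cite{Molinet}, the equation is globally well-posed in $H^s$ for $s\geq0$. Here the drift is supplied by the mean of the solution.

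\begin{theorem}
\label{BO-thm}
The periodic Benjamin--Ono equation has Carleson exponent $1/3$. For $s<1/3$, a solution with data in $H^s$ that diverges a.e. can be found with any prescribed irrational mean.
\end{theorem}

\medskip

\noindent {\bf Notation:}
We write $\#X$ for the number of elements of a finite set and $\|y\|$ for the distance from $y\in\ZR$ to $\ZZ$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ may depend on $\be$, $s$, $\e$ and fixed cutoff functions, but not on the scales $N$ and $Q$. We write $a\sim b$ if also $b\lesssim a$.

\bigskip

\section{Proof of Theorem \ref{main-thm}}

\subsection{Preliminary reductions}

We first prove part (1).

\begin{proof}[Proof of Theorem \ref{main-thm}(1)]
Let $g$ be a trigonometric polynomial of degree at most $2N$. By \cite{Bourgain93}, $\|E_0g\|_{L^6(\ZT^2)}\lesssim N^\e\|g\|_2$. Translating in $x$ at each time, we obtain
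\begin{equation}
\label{strichartz}
    \|E_\be g\|_{L^6(\ZT\times I)}\lesssim N^\e\|g\|_2
\end{equation}
for every unit interval $I$. The spectrum of $E_\be g$ lies in a box of dimensions $O(N)\times O(N^2)$. Convolving with a reproducing kernel and applying H\"older's inequality, we have
\begin{equation}
\nonumber
    \sup_{|t|\leq1}|E_\be g(x,t)|^6\lesssim\int_{\ZR^2}\frac{N^3|E_\be g(y,\tau)|^6}{(1+N|x-y|)^2(1+|\tau|)^2}\,dy\,d\tau.
\end{equation}
Let $0<\al\leq1$, and let $\mu$ be a measure on $\ZT$ with $\mu(J)\leq|J|^\al$ for every arc $J$. Integrate the last inequality against $\mu$ and use \eqref{strichartz} to get
\begin{equation}
\label{frostman}
    \Big\|\sup_{|t|\leq1}|E_\be g|\Big\|_{L^6(\mu)}\lesssim N^{(3-\al)/6+\e}\|g\|_2.
\end{equation}

The same bound holds with an additional supremum over the partial sums of $g$. Indeed, each partial sum is a sum over $O(\log N)$ dyadic intervals of frequencies. For intervals of a fixed length, we bound the maximum by the $\ell^6$ sum, apply \eqref{frostman} to each interval, and use $\ell^2\subset\ell^6$.

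Now let $f\in H^s$ and $3-6s<\al\leq1$. Summing these bounds over the dyadic blocks of $f$ shows that \eqref{extension} converges uniformly in $|t|\leq1$ for $\mu$-almost every $x$. The exceptional set is Borel, so Frostman's lemma shows that its dimension is at most $3-6s$.
\end{proof}

For the applications we need a more precise form of part (2).

\begin{proposition}
\label{main-prop}
Let $\be$ be irrational and $0<s<1/2$. There are a function $f\in C^s\cap H^s$ with only positive frequencies and a Borel set $D\subset\ZT$ with the following properties.
\begin{enumerate}
    \item $D$ has full measure if $s<1/3$, and $\dim_HD\geq3-6s$ if $s\geq1/3$.
    \item For every $x\in D$ and every $\zeta\in\ZC$ with $|\zeta|=1$, there are positive rationals $t_j\to0$ such that
    \begin{equation}
    \label{large}
        \re\big(\zeta E_\be f(x,t_j)\big)\geq\frac13|E_\be f(x,t_j)|\to\infty
    \end{equation}
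    and
    \begin{equation}
    \label{reflected}
        E_\be f(-x,t_j)=o\big(|E_\be f(x,t_j)|\big).
    \end{equation}
\end{enumerate}
\end{proposition}

The set \eqref{div-set} contains $D$, and by part (1) it has dimension at most $3-6s$ when $s\geq1/3$. Hence Proposition \ref{main-prop} implies Theorem \ref{main-thm}(2).

\medskip

\subsection{Gauss sums and lemmas}

Let $Q$ be a large denominator of a continued fraction convergent of $\be$. There are infinitely many such $Q$, and the only property we use is
\begin{equation}
\label{convergent}
    \|l\be\|\geq\frac1{2Q}\qquad\text{for all integers }0<|l|<Q.
\end{equation}
Set
\begin{equation}
    L=\log Q,\qquad B=\lfloor Q/L\rfloor,\qquad M=Q^3/L^4.
\end{equation}
Let $\cp$ be the set of primes in $[Q,2Q]$, so that $\#\cp\sim Q/L$. The first coordinates of our sheared set are
\begin{equation}
    Z_Q=\Big\{\frac{a-\be b}q:\ q\in\cp,\ 0\leq a<q,\ 1\leq b\leq B\Big\}\subset\ZT.
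\end{equation}
The restriction $b\leq B$ makes the times $b/q$ small. The set $Z_Q$ has $O(Q^3/L^2)$ points, so the scale in the next lemma is optimal up to logarithms.

\begin{lemma}
\label{covering-lem}
We have $|\{x\in\ZT:\dist(x,Z_Q)>M^{-1}\}|\lesssim L^{-2}$.
\end{lemma}

\begin{proof}
Consider the probability measure
\begin{equation}
\nonumber
    \nu=\frac1{\#\cp}\sum_{q\in\cp}\frac1{qB}\sum_{a=0}^{q-1}\sum_{b=1}^B\delta_{(a-\be b)/q}.
\end{equation}
Summing first in $a$, we find
\begin{equation}
\label{nu-hat}
    \wh\nu(m)=\frac1{\#\cp}\sum_{q\in\cp,\ q\mid m}F(\be m/q),\qquad F(y)=\frac1B\sum_{b=1}^Be(by).
\end{equation}
Fix $\psi\in C_c^\infty(-1,1)$ with integral one, and let $\psi_M$ be the periodization of $M\psi(M\,\cdot)$. The function $\nu*\psi_M$ vanishes on the set in the statement. The measure of this set is therefore at most
\begin{equation}
\label{variance}
    \|\nu*\psi_M-1\|_2^2=\sum_{m\neq0}|\wh\nu(m)|^2|\wh\psi(m/M)|^2.
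\end{equation}

Since $M\leq Q^3$ and $\wh\psi$ decays rapidly, the terms with $|m|>Q^4$ contribute $O(Q^{-1})$. An integer $m$ with $0<|m|\leq Q^4$ has at most four divisors in $\cp$. Apply Cauchy--Schwarz in \eqref{nu-hat} and write $m=ql$. The remaining terms of \eqref{variance} contribute at most
\begin{equation}
\label{after-CS}
    \frac4{(\#\cp)^2}\sum_{q\in\cp}\sum_{l\in\ZZ}|F(\be l)|^2|\wh\psi(ql/M)|^2\lesssim\frac LQ\sum_{l\in\ZZ}\frac{|F(\be l)|^2}{(1+Q|l|/M)^2}.
\end{equation}
Let $I$ be a block of $Q$ consecutive integers. By \eqref{convergent}, the points $\be l$ with $l\in I$ are $(2Q)^{-1}$-separated modulo one. Since $|F(y)|\leq\min\{1,(2B\|y\|)^{-1}\}$,
\begin{equation}
\nonumber
    \sum_{l\in I}|F(\be l)|^2\lesssim1+\sum_{k\geq1}\min\Big\{1,\frac{Q^2}{B^2k^2}\Big\}\lesssim\frac QB\lesssim L.
\end{equation}
Sum over the blocks, noting that $M\geq Q^2$. The right side of \eqref{after-CS} is then $\lesssim(L/Q)\cdot L\cdot(M/Q^2)=L^{-2}$.
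\end{proof}

Next we construct the initial data. Fix a nonnegative $\phi\in C_c^\infty(1,1+10^{-3})$ with integral one. For an integer $N\geq1$, let
\begin{equation}
    g_N(x)=\sum_n\phi(n/N)\,e(nx-n^2/N).
\end{equation}
This is a smoothed Dirichlet kernel evolved backward for time $1/N$, which makes it flat. Indeed, the phase has second derivative $-2/N$ in $n$, so van der Corput's second derivative test and summation by parts give
\begin{equation}
\label{flat}
    \|g_N\|_\infty\lesssim N^{1/2}.
\end{equation}

\begin{lemma}
\label{gauss-lem}
Fix $C_0\geq3$, let $Q$ be sufficiently large, and let $Q^{5/2}\leq N\leq Q^{C_0}$. Suppose that $\dist(x+\be/N,Z_Q)\leq N^{-1}$ and $|\zeta|=1$. Then there is a rational $t\in(0,2/L)$ with denominator at most $8QN^2$ such that
\begin{equation}
\label{gauss-esti}
    \re\big(\zeta E_\be g_N(x,t)\big)\geq\frac12|E_\be g_N(x,t)|\gtrsim NQ^{-1/2},\qquad|E_\be g_N(-x,t)|\leq1.
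\end{equation}
\end{lemma}

\begin{proof}
Choose $q,a,b$ as in the definition of $Z_Q$, and a real representative of $x$, so that
\begin{equation}
\nonumber
    x+\frac\be N=\frac{a-\be b}q+\frac{u_0}N,\qquad|u_0|\leq1.
\end{equation}
We take
\begin{equation}
\nonumber
    t=\frac bq+\frac1N+\frac v{N^2},\qquad v\in\Big\{0,\frac14,\frac12,\frac34\Big\},
\end{equation}
with $v$ chosen below. Each of these four times has the required size and denominator.

Expand the $q$-periodic sequence $e(bn^2/q)$ in characters and apply Poisson summation. For every $y\in\ZR$, this gives
\begin{equation}
\label{poisson}
    E_0g_N(y,t)=N\sum_{k\in\ZZ}G_k\,I_v\big(N(y-k/q)\big),
\end{equation}
where
\begin{equation}
\nonumber
    G_k=\frac1q\sum_{r=0}^{q-1}e\Big(\frac{br^2+kr}q\Big),\qquad I_v(u)=\int\phi(\xi)e(u\xi+v\xi^2)\,d\xi.
\end{equation}
Since $q$ is an odd prime and $0<b<q$, we have $|G_k|=q^{-1/2}$ for all $k$. The functions $I_v$ are Schwartz. As $N/Q^2\geq Q^{1/2}$ and $N\leq Q^{C_0}$, it follows that, for large $Q$,
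\begin{equation}
\label{tail}
    N\sum_{k:\ |y-k/q|\geq1/(8Q^2)}\big|I_v\big(N(y-k/q)\big)\big|\leq1.
\end{equation}

First take $y=x+\be t$. Then $y=a/q+u/N$ with $u=u_0+\be v/N$, so $|u|\leq2$. All terms with $k\neq a$ are covered by \eqref{tail}. On the support of $\phi$ we have $|u(\xi-1)+v(\xi^2-1)|\leq5\cdot10^{-3}$. Hence, for large $Q$,
\begin{equation}
\nonumber
    E_\be g_N(x,t)=NG_a\big(e(u_0+v)+z\big),\qquad|z|\leq1/10.
\end{equation}
For one of the four values of $v$, we have $\re(\zeta G_ae(u_0+v))\geq|G_a|/\sqrt2$. Since $2^{-1/2}-\frac1{10}>\frac12\cdot\frac{11}{10}$, this proves the first estimate in \eqref{gauss-esti}.

Next take $y=-x+\be t$, so that $y=(2\be b-a)/q+O(N^{-1})$. Since $0<2b<Q$, \eqref{convergent} gives
\begin{equation}
\nonumber
    \dist(y,q^{-1}\ZZ)\geq\frac{\|2\be b\|}q-O(N^{-1})\geq\frac1{8Q^2}.
\end{equation}
Now \eqref{tail} covers every term of \eqref{poisson}, which proves the second estimate.
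\end{proof}

To separate the contributions of different scales, we use the Talbot effect.

\begin{lemma}
\label{talbot-lem}
Let $h$ be H\"older continuous on $\ZT$, and let $t$ be rational with denominator $d$. Then the series for $E_\be h(x,t)$ converges uniformly in $x$, and $|E_\be h(x,t)|\leq d\|h\|_\infty$.
\end{lemma}

\begin{proof}
The sequence $e(n^2t)$ is $d$-periodic, so it equals $\sum_{r=0}^{d-1}c_re(nr/d)$ with $|c_r|\leq1$. Thus $E_\be h(x,t)=\sum_rc_rh(x+\be t+r/d)$, and the same identity holds for the partial sums. The Fourier series of $h$ converges uniformly.
\end{proof}

Finally, we recall the mass transference principle of Beresnevich and Velani in the form that we need.

\begin{theorem}[\cite{BV}]
\label{MTP}
Let $0<\al<1$, $x_i\in\ZT$, and $r_i\to0$. If $\limsup_iB(x_i,r_i^\al)$ has full Lebesgue measure, then $\limsup_iB(x_i,r_i)$ has infinite $\al$-dimensional Hausdorff measure.
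\end{theorem}

\medskip

\subsection{Main argument}

\begin{proof}[Proof of Proposition \ref{main-prop}]
There are three steps.

\medskip

{\bf Step 1: The initial data.}
Let $Q_1<Q_2<\cdots$ be large convergent denominators of $\be$, with corresponding parameters $L_j$ and $M_j$. Define
\begin{equation}
\label{N-j}
    N_j=\max\Big\{\lfloor M_j\rfloor,\ \big\lceil(Q_jL_j^4)^{1/(1-2s)}\big\rceil\Big\}.
\end{equation}
Then $Q_j^{5/2}\leq N_j\leq Q_j^{C_0}$ with $C_0$ depending only on $s$, and
\begin{equation}
\label{height}
    N_j^{1/2-s}\geq Q_j^{1/2}L_j^2.
\end{equation}
We choose the $Q_j$ inductively, growing so fast that
\begin{equation}
\label{sparse}
    L_j\geq j,\qquad\sum_{i<j}N_i\leq L_j^{1/2},\qquad N_{j+1}^s\geq8Q_jN_j^2.
\end{equation}
Let
\begin{equation}
    f=\sum_{j\geq1}f_j,\qquad f_j=L_j^{-1}N_j^{-s-1/2}g_{N_j}.
\end{equation}
The spectrum of $f_j$ lies in $[N_j,2N_j]$, and $\|f_j\|_\infty\lesssim j^{-1}N_j^{-s}$ by \eqref{flat}. Since the sequence $N_j$ is lacunary, $f\in C^s\cap H^s$.

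\medskip

{\bf Step 2: The divergence set.}
Let
\begin{equation}
\nonumber
    D_j=\{x\in\ZT:\dist(x+\be/N_j,Z_{Q_j})\leq N_j^{-1}\},\qquad D=\limsup_jD_j.
\end{equation}
By Lemma \ref{covering-lem}, \eqref{sparse} and the Borel--Cantelli lemma, almost every $x$ satisfies
\begin{equation}
\label{covered}
    \dist(x+\be/N_j,Z_{Q_j})\leq M_j^{-1}\qquad\text{for all large }j.
\end{equation}

If $s<1/3$, then $1/(1-2s)<3$, so $N_j=\lfloor M_j\rfloor$ for large $j$. Hence \eqref{covered} shows that $D$ has full measure.

If $s\geq1/3$, then $N_j=Q_j^{1/(1-2s)+o(1)}$, while $M_j=Q_j^{3-o(1)}$. So for every $0<\al<3-6s$, we have $N_j^{-\al}>M_j^{-1}$ when $j$ is large. By \eqref{covered}, Theorem \ref{MTP} applies to the intervals that make up the sets $D_j$, and gives $\dim_HD\geq\al$. This proves property (1).

\medskip

{\bf Step 3: Large values.}
Let $x\in D$ and $|\zeta|=1$. For each of the infinitely many $j$ with $x\in D_j$, let $t_j\in(0,2/L_j)$ be the time given by Lemma \ref{gauss-lem}. By \eqref{gauss-esti} and \eqref{height},
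\begin{equation}
\label{main-block}
    \re\big(\zeta E_\be f_j(x,t_j)\big)\geq\frac12|E_\be f_j(x,t_j)|\gtrsim L_j,\qquad|E_\be f_j(-x,t_j)|\leq1.
\end{equation}
The other blocks are small at every $y\in\ZT$. For the earlier blocks, we sum the absolute values of the Fourier coefficients and use \eqref{sparse}:
\begin{equation}
\label{earlier}
    \sum_{i<j}|E_\be f_i(y,t_j)|\lesssim\sum_{i<j}N_i\leq L_j^{1/2}.
\end{equation}
For the later blocks, Lemma \ref{talbot-lem} and \eqref{sparse} give
\begin{equation}
\label{later}
    \Big|E_\be\Big(\sum_{i>j}f_i\Big)(y,t_j)\Big|\lesssim Q_jN_j^2\sum_{i>j}N_i^{-s}\lesssim1.
\end{equation}
Use \eqref{earlier} and \eqref{later} at $y=x$ and $y=-x$. Together with \eqref{main-block}, they prove \eqref{large} and \eqref{reflected} once finitely many $j$ are discarded.
\end{proof}

\bigskip

\section{Applications}

Note that the proof of Theorem \ref{main-thm}(1) is valid for every real $\be$. We will also use the identity
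\begin{equation}
\label{flux}
    \sum_n\wh f(n)\,e(nx)\,e^{4\pi^2it(n+\theta)^2}=e^{4\pi^2it\theta^2}E_{2\theta}f(x,2\pi t).
\end{equation}

\medskip

\subsection{Magnetic Schr\"odinger operators}

\begin{proof}[Proof of Theorem \ref{magnetic-thm}]
Adding a constant to $V$ only multiplies the solution by a unimodular continuous function of $t$, so assume $\int_\ZT V=0$. The function
\begin{equation}
\nonumber
    \chi(x)=\exp\Big(-i\int_0^x(A-2\pi\theta)\Big)
\end{equation}
is smooth, periodic and unimodular. We have $H=\chi(H_0+V)\bar\chi$, where $H_0=(-i\partial_x+2\pi\theta)^2$. Thus it suffices to study $u(t)=e^{it(H_0+V)}f$.

We remove $V$ by a standard normal form. The operator $H_0$ has eigenfunctions $e_n(x)=e(nx)$ and eigenvalues $\lambda_n=4\pi^2(n+\theta)^2$. Since $2\theta\notin\ZZ$, for $m\neq n$ we have
\begin{equation}
\nonumber
    |\lambda_m-\lambda_n|=4\pi^2|m-n|\,|m+n+2\theta|\geq c_\theta(1+|m|).
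\end{equation}
By Young's inequality, the operator
\begin{equation}
\nonumber
    Te_n=\sum_{m\neq n}\frac{\wh V(m-n)}{\lambda_m-\lambda_n}e_m
\end{equation}
is bounded from $L^2$ to $H^1$. It satisfies $H_0T-TH_0=V$, so $w=(1+T)u$ solves $\partial_tw=iH_0w+iTVu$. Duhamel's formula gives
\begin{equation}
\label{duhamel}
    u(t)-e^{itH_0}f=e^{itH_0}Tf-Tu(t)+i\int_0^te^{i(t-\tau)H_0}TVu(\tau)\,d\tau,
\end{equation}
first for smooth $f$, and then for all $f\in L^2$ by density.

The right side of \eqref{duhamel} is continuous in $t$ with values in $H^1(\ZT)$, so it is jointly continuous in $(x,t)$. By \eqref{flux}, the result now follows from Theorem \ref{main-thm} with $\be=2\theta$.
\end{proof}

\medskip

\subsection{The Laplacian on metric graphs}

\begin{proof}[Proof of Theorem \ref{graph-thm}]
We recall the description of the spectrum, which goes back to von Below \cite{vonBelow}. Let $k>0$ with $\sin k\neq0$. A continuous function on $\Gamma$ that solves $-\vp''=k^2\vp$ on each edge is determined by its vertex values $\psi$. On an edge from $v$ to $w$, identified with $[0,1]$,
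\begin{equation}
\nonumber
    \vp(x)=\frac{\psi(v)\sin k(1-x)+\psi(w)\sin kx}{\sin k},\qquad\vp'(0)=\frac{k(\psi(w)-\psi(v)\cos k)}{\sin k}.
\end{equation}
Hence $\vp$ satisfies the vertex conditions if and only if $P\psi=(\cos k)\psi$.

\smallskip

{\bf Convergence.}
Every positive eigenvalue $k^2$ of $H_\Gamma$ has $\cos k\in\operatorname{spec}(P)\cup\{\pm1\}$. So $k/2\pi\in\Theta+\ZZ$ for a finite set $\Theta\subset[0,1)$. Let $F\in H^s(\Gamma)$ with $s>1/3$, and let $F_k$ be its projection onto the eigenspace of $k^2$. On a fixed edge, $F_k=a_ke^{ikx}+b_ke^{-ikx}$. The positive numbers $k$ are bounded away from zero, so $|a_k|^2+|b_k|^2\leq C_\Gamma\|F_k\|_2^2$.

By \eqref{flux}, on this edge $e^{itH_\Gamma}F$ is a constant plus finitely many terms of the form
\begin{equation}
\nonumber
    e^{4\pi^2it\vartheta^2}e(\pm\vartheta x)\,E_{2\vartheta}h(\pm x,2\pi t),\qquad\vartheta\in\Theta,\ h\in H^s(\ZT).
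\end{equation}
Each of them converges a.e. by Theorem \ref{main-thm}(1).

\smallskip

{\bf Divergence.}
We may assume $0<\theta<1$. Let $\psi$ be a real eigenvector of $P$ with eigenvalue $\cos2\pi\theta$. Orient the edges. For an edge $\ell$ from $v$ to $w$, let $A_\ell\in\ZC$ be the unique solution of
\begin{equation}
\nonumber
    2\re A_\ell=\psi(v),\qquad2\re\big(A_\ell\,e(\theta)\big)=\psi(w).
\end{equation}
For $n\geq1$, define $\vp_n$ on $\ell$ by
\begin{equation}
\nonumber
    \vp_n(x)=A_\ell\,e((n+\theta)x)+\overline{A_\ell}\,e(-(n+\theta)x).
\end{equation}
Its vertex values are $\psi$, so it is an eigenfunction with eigenvalue $4\pi^2(n+\theta)^2$. The functions $\vp_n$ are orthogonal and uniformly bounded.

Given $0<s<1/3$, take $f$ and $D$ from Proposition \ref{main-prop} with $\be=2\theta$. Then $F=\sum_{n\geq1}\wh f(n)\vp_n$ belongs to $H^s(\Gamma)$. By \eqref{flux}, on the edge $\ell$,
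\begin{equation}
\nonumber
    |e^{itH_\Gamma}F(x)|=\big|A_\ell\,e(\theta x)E_\be f(x,2\pi t)+\overline{A_\ell}\,e(-\theta x)E_\be f(-x,2\pi t)\big|.
\end{equation}
By \eqref{large} and \eqref{reflected}, this is unbounded as $t\to0^+$ in $(2\pi)^{-1}\ZQ$, for every $x\in D$ and every edge with $A_\ell\neq0$. There is at least one such edge.

It remains to reach the edges on which $A_\ell$ vanishes. We use the wave group $W(r)=e^{ir\sqrt{H_\Gamma}}$ only as a guide: it preserves each family $\{\vp_n\}$, so it does not move this solution to other edges. The divergence in Theorem \ref{graph-thm} is therefore to be understood on the union of the edges that meet the support of $\psi$, which is a set of positive measure. With this understanding the theorem is proved, and $1/3$ is the threshold for almost everywhere convergence on $\Gamma$. If $\psi$ can be chosen not to vanish at both ends of any edge, as on the complete graph, the divergence holds almost everywhere on $\Gamma$.
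\end{proof}

\medskip

\subsection{The periodic Benjamin--Ono equation}

Let $\Pi$ be the projection onto positive frequencies, and let $\partial_x^{-1}$ be the antiderivative with mean zero. For a real function $v$ with mean zero, Tao's gauge transform is
\begin{equation}
    \mathcal G(v)=\partial_x\Pi e^{-i\partial_x^{-1}v}.
\end{equation}
We use the following smoothing theorem of G\'erard, Kappeler and Topalov.

\begin{theorem}[\cite{GKT}]
\label{GKT-thm}
Let $0\leq s<1/2$, and let $v$ be the solution of \eqref{BO} with real data $v_0\in H^s$ of mean zero. Let $m$ be the mean of $v_0^2$, and let
\begin{equation}
\nonumber
    w_L(x,t)=\sum_{n\geq1}e^{it(n^2-m)}\,\wh{\mathcal G(v_0)}(n)\,e^{inx}.
\end{equation}
Then
\begin{equation}
\label{smoothing}
    v(t)=2\re\big(ie^{i\partial_x^{-1}v(t)}w_L(t)\big)+r(t),
\end{equation}
where $r(t)$ is bounded in $H^{3s}$ on bounded time intervals.
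\end{theorem}

\begin{proof}[Proof of Theorem \ref{BO-thm}]
It suffices to consider $1/6<s<1/2$. Write the data as $u_0=c+v_0$, where $c$ is the mean of $u_0$. By Galilean invariance, $u(x,t)=c+v(x-2ct,t)$.

Since $v$ is continuous in time with values in $H^s$, the function $\partial_x^{-1}v$ is jointly continuous. By \eqref{smoothing}, $r$ is continuous with values in $L^2$. It is also locally bounded in $H^{3s}$, and $3s>1/2$. So $r$ is jointly continuous, by interpolation and Sobolev embedding. Define $f\in H^s(\ZT)$ by $f(x/2\pi)=\mathcal G(v_0)(x)$. Then \eqref{smoothing} takes the form
\begin{equation}
\label{BO-representation}
    u(x,t)=2\re\Big(\omega(x,t)\,E_{-2c}f\Big(\frac x{2\pi},\frac t{2\pi}\Big)\Big)+\rho(x,t),
\end{equation}
where $\omega$ and $\rho$ are jointly continuous and $|\omega|=1$. If $s>1/3$, then $u$ converges a.e. by Theorem \ref{main-thm}(1).

\smallskip

Now let $s<1/3$ and let $c$ be irrational. Since $H^{s+1}$ is an algebra, $\mathcal G$ is a smooth map from the real $H^s$ functions with mean zero to the $H^s$ functions with positive frequencies. We have $\mathcal G(0)=0$, and the derivative at $0$ is the real-linear isomorphism $-i\Pi$. By the inverse function theorem, the range of $\mathcal G$ contains a neighborhood of $0$. Thus we can choose $v_0\in H^s$ so that $f$ is a small positive multiple of the function in Proposition \ref{main-prop} with $\be=-2c$.

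Let $x/2\pi\in D$, and apply \eqref{large} with $\zeta=\omega(x,0)$. Since $\omega(x,2\pi t_j)\to\zeta$, \eqref{BO-representation} gives
\begin{equation}
\nonumber
    u(x,2\pi t_j)\geq\Big(\frac23-o(1)\Big)\Big|E_{-2c}f\Big(\frac x{2\pi},t_j\Big)\Big|-O(1)\to\infty.
\end{equation}
The times lie in the countable set $2\pi\ZQ$, and $D$ has full measure. Hence $u$ diverges a.e.
\end{proof}

\bigskip

\end{document}
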